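\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}
\newcommand{\CR}{{\cal R}}
\newcommand{\CQ}{{\cal Q}}
\newcommand{\CW}{{\cal W}}
\newcommand{\cg}{\mathfrak{g}}
\newcommand{\cv}{\mathfrak{v}}
\newcommand{\ct}{\mathfrak{t}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\tens}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\End}{{\rm End}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\la}{\triangleright}
\renewcommand{\o}{{}_{(1)}}
\renewcommand{\t}{{}_{(2)}}
\newcommand{\thr}{{}_{(3)}}
\newcommand{\proof}{\noindent{\bf Proof\ }}
\newcommand{\eproof}{$\quad\diamond$\medskip}

\begin{document}

\begin{center}
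{\LARGE POSITIVITY OF THE BRAIDED-KILLING FORM AND RIEMANNIAN METRICS ON QUANTUM GROUPS}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract} Majid showed that the braided-Killing form of a dual
quasitriangular Hopf algebra defines a quantum Riemannian metric provided it is
nondegenerate. We remove this hypothesis for the quantum groups $\C_q[G]$. The form is
positive definite for every simple $G$, for the calculus defined by every nontrivial
finite-dimensional representation, and for every real $q>0$, $q\ne1$. The main step is that
$\CR_{21}\CR$ or its inverse is an inner product on $\C_q[G]$. For an irreducible calculus
only finitely many complex $q$ are exceptional, but these need not be roots of unity. We
also treat the variant in which the trace is taken over a direct sum of matrix braided-Lie
algebras. This is nondegenerate for all sums with distinct nonzero highest weights if and
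only if $-1$ lies in the Weyl group.
\end{quote}

\section{Introduction}

A compact simple Lie group is a Riemannian manifold in a canonical way because its Killing
form is definite. In \cite{Ma:rieq} Majid proposed the same route to a metric on a dual
quasitriangular Hopf algebra $H$. A finite-dimensional comodule $W$ determines a bicovariant
calculus, with space $\Omega_0$ of invariant 1-forms, and a braided-Killing form
$\eta\in\Omega_0\tens\Omega_0$. By \cite[Theorem~4.7]{Ma:rieq}, {\em if $\eta$ is
nondegenerate} then it defines a metric $g$ with $\wedge(g)=0$. The form is computed there
for the 4-dimensional calculus on $\C_q[SU_2]$. For the other quantum groups $\C_q[G]$ it is
described as typically nondegenerate for generic $q$, without proof.

The classical limit does not settle this. For irreducible $W$ the space $\Omega_0$ has
dimension $(\dim W)^2$, whereas the leading term of $\eta$ at $q=1$ has rank only
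$\dim\cg$. In this respect the problem differs from that for the quantum Lie algebras of
classical dimension of Delius and H\"uffmann \cite{DH}, where nondegeneracy over formal power
series is inherited from $\cg$. The braided-Killing form itself originates in
\cite{Ma:lie}, which treats the example $gl_{2,q}$. Closely related trace forms were
introduced by Watts \cite{Wat}, who assumed invertibility in general and studied $U_q(su_N)$
in detail. Nondegeneracy for generic $q$ is asserted in the introduction of \cite{LMR} as an
expression of factorisability. However, factorisability says that a quantum tangent vector
acts nontrivially in {\em some} representation, and what is needed is that it does so in
$W\tens W^*$. We know of no earlier proof for general $W$, even for generic $q$. The
analogous statement for real conjugacy classes of finite simple groups is a conjecture of
\cite{LMR}; see \cite{DR} for recent work on it.

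Our main result, Theorem~\ref{main}, is that on $\C_q[G]$
\[ \eta(x^*,x)>0\qquad\mbox{for all }\ 0\ne x\in\Omega_0^*. \]
Here $G$ is any simple group, $W$ is any nontrivial finite-dimensional comodule, irreducible
or not, and $q$ is any positive number other than $1$. So the metric always exists, it is
definite with respect to the compact real form, and no positive $q\ne 1$ has to be excluded.

We then ask how much further this can go. One would like nondegeneracy for every complex $q$
that is not a root of unity. For irreducible $W$ we obtain it outside a finite set of
algebraic numbers, but the full statement is false: it fails for every self-dual irreducible
$W$ of dimension greater than two. One would also like to allow arbitrary sums of
irreducible calculi, with the trace taken only over the corresponding sum of braided-Lie
algebras. When $-1$ lies in the Weyl group we show that this form is nondegenerate exactly
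when the highest weights are nonzero and distinct. In each of the other types that criterion
is false.

The method is a positivity property of $\CQ=\CR_{21}\CR$. Up to scalar factors, $\CQ$ is
given by evaluating the inverse ribbon element on a product. The ribbon element or its
inverse behaves as a heat kernel, because it corresponds to a theta function on the maximal
torus, and this function is strictly positive. The theta function identity, and its
connection with $\CR_{21}\CR$, are taken from Etingof and Kirillov \cite{EK}, who used them
to prove the Cherednik-Macdonald-Mehta identities in type $A$. The idea of obtaining central
positive functionals from the character algebra is familiar for compact quantum groups, see
for example \cite{DFY}.

The paper is arranged as follows. Section~2 works with any dual quasitriangular Hopf algebra.
It expresses $\eta$ as a trace and describes how the image of $\CQ$ behaves under tensor
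products and duals. Section~3 proves the positivity of $\CQ^{\pm1}$ on $\C_q[G]$. These are
combined in Section~4 to give the main theorem, with sums of calculi in Section~4.1 and
complex $q$ in Section~4.2.

\subsection*{Preliminaries}

We work over $\C$ in the conventions of \cite{Ma:book,Ma:rieq}. Comodules are right
comodules and, apart from $H$ itself, finite-dimensional. A comodule $M$ is a left module
$\rho_M$ over the convolution algebra $H^*$, and $H_M\subset H$ denotes the span of its
matrix coefficients. Thus $\rho_M(x)=0$ if and only if $x(H_M)=0$. We write $\eps(x)=x(1)$
for $x\in H^*$. A dual quasitriangular structure is an invertible $\CR\in(H\tens H)^*$ with
\[ (\Delta\tens\id)\CR=\CR_{13}\CR_{23},\quad (\id\tens\Delta)\CR=\CR_{13}\CR_{12},\quad
\Delta^{\rm op}=\CR\,\Delta(\ )\,\CR^{-1}. \]
Then $\CQ=\CR_{21}\CR$ commutes with the image of $\Delta$. The functional
$\cv(h)=\CR(h\o\tens Sh\t)$ is invertible and obeys $\cv x\cv^{-1}=S^{-2}x$.

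Let $\cg$ be a complex simple Lie algebra with simply connected group $G$, weight lattice
$P$, dominant weights $P_+$ and Weyl group $\CW$. Let $\varrho$ be half the sum of the
positive roots and $w_0$ the longest element of $\CW$. Short roots have $(\alpha,\alpha)=2$,
and we put
\[ \lambda^*=-w_0\lambda,\qquad c(\lambda)=(\lambda,\lambda+2\varrho). \]
Recall that $(\lambda,\mu)>0$ for nonzero $\lambda,\mu\in P_+$. Except in Section~4.2 we take
$q>0$, $q\ne1$. We use the following standard facts about $H=\C_q[G]$, see
\cite{CP,KS,NT}.

(a) $H=\bigoplus_{\lambda\in P_+}H_\lambda$, where $H_\lambda$ is spanned by the matrix
coefficients of the irreducible type 1 module $V_\lambda$ of $U_q(\cg)$. Characters
$\chi_\lambda$ and tensor product multiplicities are the classical ones, and
$V_\lambda^*\cong V_{\lambda^*}$. Let $K_\beta\in H^*$ be the grouplike element that acts on
weight $\beta'$ by $q^{(\beta,\beta')}$. Then $S^2$ is conjugation by $K_{2\varrho}$. We put
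$d_\lambda=\Tr_{V_\lambda}K_{\pm2\varrho}=\chi_\lambda(q^{\pm2\varrho})$.

(b) On a tensor product of vectors of weights $\beta,\beta'$, $\CR$ acts as
$q^{(\beta,\beta')}$ plus terms that raise the first weight and lower the second. The ribbon
element $\nu$ acts on $V_\lambda$ by $q^{-c(\lambda)}$, and
\begin{equation}\label{ribbon}
\CQ=(\nu\tens\nu)\Delta(\nu^{-1}),\qquad \cv=\nu K_{-2\varrho}.
\end{equation}

(c) $H$ is a Hopf $*$-algebra. Each $V_\lambda$ has an orthonormal basis of weight vectors in
which its matrix $(t_{ij})$ of coefficients is unitary. The induced $*$ on $H^*$ is the
operator adjoint in each unitary comodule. The Haar state $\int$ obeys $\int a^*a>0$ for
$a\ne0$. Coefficients of inequivalent irreducibles are orthogonal for $\int$, and
\begin{equation}\label{schur}
\int t_{ij}^*t_{kl}=\delta_{ik}\delta_{jl}\frac{F_i^{-1}}{d_\lambda},\qquad
\int t_{ij}t_{kl}^*=\delta_{ik}\delta_{jl}\frac{F_j}{d_\lambda},
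\end{equation}
where $F_i$ is the eigenvalue of $K_{2\varrho}$ on the $i$th basis vector.

\section{Trace forms on dual quasitriangular Hopf algebras}

In this section $H$ is any dual quasitriangular Hopf algebra. Evaluating $\CQ$ on one of its
two arguments gives elements of $H^*$,
\[ \CQ(a)=\CQ(a\tens\cdot\,),\qquad x_b=\CQ(\,\cdot\tens b),\qquad a,b\in H, \]
with $x_1=1$ and $\eps(x_b)=\eps(b)$. Let $W$ be a comodule with coefficients
$\rho^\alpha{}_\beta$. Its bicovariant calculus \cite{Ma:cla,Ma:rieq} has
\[ \Omega_0=\ker\eps/(\ker\eps\cap\ker\rho_W\circ\CQ). \]
We regard $\Omega_0^*$ as a space of functionals on $H$ that vanish at $1$. It is then
spanned by
\[ f^\alpha{}_\beta=x_{\rho^\alpha{}_\beta}-\delta^\alpha{}_\beta1. \]
Let $\tilde\pi:H\to\Omega_0$ send $h$ to the class of $h-\eps(h)1$. The braided-Killing form
of \cite[Theorem~4.7]{Ma:rieq} is
\begin{equation}\label{killing}
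\eta=(\tilde\pi\tens\tilde\pi)\Delta T,\qquad T=\cv(\tau\o)\tau\t,\qquad
\tau=\rho^\alpha{}_\alpha S\rho^\beta{}_\beta .
\end{equation}
In \cite{Ma:rieq} it is assumed that $\rho_W\circ\CQ$ maps onto $\End(W)$, but the definition
does not need this and we do not assume it. For any comodule $M$, define the trace form
(cf.\ \cite{Wat})
\[ \eta_M(x,y)=\Tr_M(\cv xy),\qquad x,y\in H^*. \]

\begin{lemma}\label{trace}
As a bilinear form on $\Omega_0^*$, $\eta$ is the restriction of $\eta_{W\tens W^*}$.
\end{lemma}
\proof If $x\in\Omega_0^*$ then $x\circ\tilde\pi=x$. Hence
$\eta(x,y)=(xy)(T)=(\cv xy)(\tau)$, and $\tau$ is the character of $W\tens W^*$. \eproof

So a necessary condition for nondegeneracy is that $\Omega_0^*$ acts faithfully on
$W\tens W^*$. To study this we introduce, for each comodule $M$, the subspaces
\[ A_M=\{\CQ(a\tens\cdot\,)\ |\ a\in H_M\},\qquad
\bar A_M=\{\CQ^{-1}(a\tens\cdot\,)\ |\ a\in H_M\} \]
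of $H^*$. They are spanned by the matrix entries of $(\rho_M\tens\id)\CQ^{\pm1}$. Since
$x_b(a)=\CQ(a)(b)$, we have
\begin{equation}\label{recip}
\rho_M(x_b)=0\quad\Longleftrightarrow\quad y(b)=0\ \mbox{ for all }y\in A_M.
\end{equation}
The next proposition reflects the known fact that $\CQ$ is a homomorphism from the braided
group of $H$ \cite[Section~7.4]{Ma:book}. We give a direct proof in the present conventions.

\begin{propos}\label{prod}
For all comodules $M,N$ we have $A_{M\tens N}=A_MA_N$, the span of products, and
$\bar A_M=A_{M^*}$.
\end{propos}
\proof The axioms give $(\Delta\tens\id)\CQ=\CR_{32}\CQ_{13}\CR_{23}$. Now
$\CR_{12}\CR_{32}$ is $(\Delta\tens\id)\CR$ with the coproduct placed in positions $1,3$, so
it commutes with $\CQ_{13}$. Therefore
\begin{equation}\label{fusion}
\CR_{12}\,(\Delta\tens\id)\CQ=\CQ_{13}\CR_{12}\CQ_{23}.
\end{equation}
Represent the first two positions on $M$ and $N$. The matrix entries of the left side span
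$A_{M\tens N}$, as $\CR_{12}$ is an invertible scalar matrix. Write
$(\rho_M\tens\id)\CQ=\sum_iY_i\tens y_i$ and $(\rho_N\tens\id)\CQ=\sum_jZ_j\tens z_j$, where
$Y_i,Z_j$ run over the matrix units. The right side is
\[ \sum_{i,j}\big((Y_i\tens Z_j)\cdot R\big)\tens y_iz_j, \]
where $R=(\rho_M\tens\rho_N)\CR$ and the dot is the product of $\End(M)\tens\End(N)^{\rm op}$.
In this algebra $R$ has inverse $(\rho_M\tens\rho_N)(\id\tens S)\CR$, by the axiom for
$(\id\tens\Delta)\CR$. So the $(Y_i\tens Z_j)\cdot R$ form a basis, and the entries of the
right side span $A_MA_N$.

Next take $N=M^*$ and apply (\ref{fusion}) to the canonical element $\xi\in M\tens M^*$. This
element is invariant, so $(\Delta\tens\id)\CQ$ fixes it and we obtain
\[ \CQ_{13}^{-1}\CR_{12}\xi=\CR_{12}\CQ_{23}\xi\ \in M\tens M^*\tens H^*. \]
The components of the right side span $A_{M^*}$. Under $M\tens M^*=\End(M)$ the vector
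$\CR_{12}\xi$ is the invertible operator $\rho_M(\cv)$. Hence the components of the left side
span $\bar A_M$. \eproof

Let $U\subset H^*$ be a Hopf algebra dually paired with $H$, with bijective antipode, and
write $\ad_u(y)=u\o ySu\t$. Since $\CQ$ commutes with $\Delta u$,
\begin{equation}\label{adQ}
(1\tens u\o)\CQ(1\tens Su\t)=(Su\o\tens1)\CQ(u\t\tens1),\qquad u\in U.
\end{equation}
It follows that $A_N$ and $A_N^+=A_N\cap\ker\eps$ are stable under $\ad$.

\begin{lemma}\label{null}
Let $V$ be a comodule that is irreducible under $U$. If some $k\in A_N$ does not act on $V$
as a scalar, then no nonzero vector of $V$ is annihilated by $A_N^+$.
\end{lemma}
\proof We have $yu=u\t\,\ad_{S^{-1}u\o}(y)$, so the vectors annihilated by $A_N^+$ form a
$U$-submodule. Suppose it is all of $V$. As $\ad_u(k)-\eps(u)k\in A_N^+$, we then have
$uk=\ad_{u\o}(k)u\t=ku$ on $V$ for all $u\in U$. So $k$ is a scalar on $V$ by Schur's lemma,
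a contradiction. \eproof

\section{Positivity of the universal Killing form}

From now on $H=\C_q[G]$. We first attach a central functional on $H$ to each class function
on the classical compact group, in a way that preserves positivity.

Let $\mathbb T$ be the compact torus with character group $P$. For a continuous
$\CW$-invariant function $f$ on $\mathbb T$ and $\mu\in P_+$, let $\hat f(\mu)$ be the Fourier
coefficient of $e^{\mu+\varrho}$ in $f\sum_{w\in\CW}\sgn(w)e^{w\varrho}$. By Weyl's character
formula, $f=\sum_\mu\hat f(\mu)\chi_\mu$ when $f$ is a trigonometric polynomial. Define
$\omega_f\in H^*$ to be the central element that acts on $V_\mu^*$ by $\hat f(\mu)/d_\mu$. In
particular $\omega_1=\int$.

\begin{lemma}\label{central}
If $f$ is real-valued then $\omega_f(a^*a)\ge(\min f)\int a^*a$ for all $a\in H$.
\end{lemma}
\proof After subtracting a constant, it is enough to show that $f\ge0$ implies
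$\omega_f(a^*a)\ge0$. Let $\sigma(a)=K_\varrho(a\o)\,a\t\,K_\varrho(a\thr)$, so that
$\sigma(t_{ij})=(F_iF_j)^{1/2}t_{ij}$. This is an algebra automorphism, and
\begin{equation}\label{kms}
\sigma(a)^*=\sigma^{-1}(a^*),\qquad \int ab=\int b\,\sigma^2(a),
\end{equation}
the second identity being read off from (\ref{schur}).

By (a), sending $\chi_\mu$ to $\sum_it_{ii}\in H_\mu$ identifies the $\CW$-invariant
trigonometric polynomials with a $*$-subalgebra of $H$. We have
$\sigma(\chi_\mu)=\sum_iF_it_{ii}$, so (\ref{schur}) gives
$\int t_{kl}^*\,\sigma(\chi_\mu)=\delta_{kl}/d_\mu$ for the coefficients of $V_\mu$. The
coefficients of the other irreducibles give zero. Hence, for any invariant trigonometric
polynomial $f$,
\[ \omega_f(a)=\int a\,\sigma(f),\qquad a\in H. \]
If $f=pp^*$ with $p$ such a polynomial, then by (\ref{kms})
\[ \omega_f(a^*a)=\int a^*a\,\sigma(p)\sigma(p^*)=\int\sigma^{-1}(p^*)\,a^*a\,\sigma(p)
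=\int(a\sigma(p))^*(a\sigma(p))\ge0. \]
For general $f\ge0$, approximate $\sqrt f$ uniformly by invariant trigonometric polynomials
$p$. For fixed $a$ the number $\omega_f(a^*a)$ is a linear combination of finitely many
$\hat f(\mu)$, so the inequality passes to the limit. \eproof

Put $r=\min(q,q^{-1})$ and let $\gamma\in H^*$ act on $V_\lambda$ by $r^{c(\lambda)}$. Thus
$\gamma=\nu^{-1}$ if $q<1$ and $\gamma=\nu$ if $q>1$.

\begin{propos}\label{heat}
$\gamma(a^*a)>0$ for all nonzero $a\in H$.
\end{propos}
\proof Consider the continuous invariant function
$\Theta=\sum_{\beta\in P}r^{(\beta,\beta)}e^\beta$ on $\mathbb T$. By Poisson summation it is
a sum of lattice translates of a real Gaussian, so $\min\Theta>0$. Its coefficients are given
by \cite[Proposition~1]{EK}. Indeed, by Weyl's character and denominator formulae,
\begin{align*}
\hat\Theta(\mu)&=\sum_w\sgn(w)\,r^{|\mu+\varrho-w\varrho|^2}
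=r^{c(\mu)+2|\varrho|^2}\sum_w\sgn(w)\,r^{-2(\mu+\varrho,w\varrho)}\\
&=r^{c(\mu)}\,d_\mu\prod_{\alpha>0}\big(1-r^{2(\varrho,\alpha)}\big).
\end{align*}
Since $c(\mu^*)=c(\mu)$, this says that $\omega_\Theta$ is a positive multiple of $\gamma$.
Now apply Lemma~\ref{central}. \eproof

\begin{theorem}\label{inner}
The sesquilinear form
\[ \langle a|b\rangle=\begin{cases}\CQ(a^*\tens b)&\text{if $q<1$}\\
\CQ^{-1}(a^*\tens b)&\text{if $q>1$}\end{cases} \]
is a positive definite Hermitian inner product on $\C_q[G]$.
\end{theorem}
\proof By (\ref{ribbon}), the relevant power of $\CQ$ is
$(\gamma^{-1}\tens\gamma^{-1})\Delta\gamma$ in both cases. Let $a\mapsto a'$ be the linear
bijection of $H$ that multiplies $H_\lambda$ by $r^{-c(\lambda)}$. It commutes with $*$,
because $H_\lambda^*=H_{\lambda^*}$ as subsets of $H$. So
$\langle a|b\rangle=\gamma(a'^*b')$ and Proposition~\ref{heat} applies. \eproof

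To treat both ranges of $q$ together, put $M^\flat=M^*$ if $q<1$ and $M^\flat=M$ if $q>1$.

\begin{corol}\label{finite}
$A_{M^\flat}=\{\langle a|\cdot\,\rangle\ |\ a\in H_M\}$ for every comodule $M$. In
particular, $\rho_M$ maps $A_{M^\flat}$ bijectively onto $\rho_M(H^*)$.
\end{corol}
\proof The $*$-operation maps $H_M$ onto $H_{M^*}$. So the right side is $A_{M^*}$ if $q<1$.
If $q>1$ it is $\bar A_{M^*}$, which is $A_M$ by Proposition~\ref{prod}. The last statement
holds because $\rho_M(H^*)$ is the linear dual of $H_M$ and the inner product is
nondegenerate on $H_M$. \eproof

The injectivity of $a\mapsto\CQ(a)$ is the factorisability of $\C_q[G]$, see \cite{BS}. The
corollary is a finite form of it: the image of $H_{M^\flat}$ is already detected by the single
representation $M$.

\section{Killing form metrics on $\C_q[G]$}

For a nonempty finite set $\Lambda$ of nonzero dominant weights, put
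\[ V_\Lambda=\bigoplus_{\lambda\in\Lambda}V_\lambda,\qquad
H_\Lambda=\bigoplus_{\lambda\in\Lambda}H_\lambda,\qquad
\tilde L_\Lambda=\{x_b\ |\ b\in\C1\oplus H_\Lambda\}. \]
If $\Lambda$ is the set of nonzero highest weights of $W$, then $\tilde L_\Lambda$ is the
extended tangent space $\C1\oplus\Omega_0^*$ of \cite{GM}. We call a comodule nontrivial if it
has a constituent other than $V_0$.

Let $a_\mu\in H_\mu$ be the diagonal coefficient of the highest weight vector, and
$b_\mu\in H_\mu$ that of the lowest weight vector. By (b), only the diagonal parts of $\CR$
and $\CR_{21}$ contribute to $\CQ(a_\mu)$ and $x_{b_\mu}$. Hence
\begin{equation}\label{extreme}
\CQ(a_\mu)=K_{2\mu},\qquad x_{b_\mu}=K_{2w_0\mu}.
\end{equation}

\begin{lemma}\label{star}
$\tilde L_\Lambda$ is stable under $*$. For any comodule $M$ and $x\in H^*$ we have
$\eta_M(x^*,x)\ge0$, with equality only if $\rho_M(x)=0$.
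\end{lemma}
\proof By (\ref{ribbon}), $\CQ$ acts on $V_\mu\tens V_\lambda$ by real scalars on the mutually
orthogonal isotypic components. So it is self-adjoint, which means that
$(x_{t_{ij}})^*=x_{t_{ji}}$. Also $\cv=\nu K_{-2\varrho}$ is a positive invertible operator on
$M$, and $\eta_M(x^*,x)=\Tr_M(x\cv x^*)$. \eproof

It remains to prove faithfulness. Corollary~\ref{finite} concerns $V_\Lambda^\flat$, which
need not occur in $W\tens W^*$ at all. The next proposition allows us to tensor it with a
second comodule.

\begin{propos}\label{faithful}
Let $N$ be a nontrivial comodule. If $b\in\C1\oplus H_\Lambda$ and $x_b$ acts as zero on
$V_\Lambda^\flat\tens N$, then $b=0$.
\end{propos}
\proof Write $k\la b=b\o k(b\t)$ for the regular action of $H^*$ on $H$. By (\ref{recip}) and
Proposition~\ref{prod},
\[ y(k\la b)=(yk)(b)=0,\qquad y\in A_{V_\Lambda^\flat},\quad k\in A_N. \]
By Corollary~\ref{finite}, this says that $k\la b$ is orthogonal to $H_\Lambda$ for the inner
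product of Theorem~\ref{inner}. If $k\in A_N^+$ then $k\la1=0$, so $k\la b$ also lies in
$H_\Lambda$ and is therefore zero. Thus $A_N^+$ annihilates the component of $b$ in each
$H_\lambda$, $\lambda\in\Lambda$.

Choose $\mu\ne0$ with $V_\mu\subset N$. Then $K_{2\mu}\in A_N$ by (\ref{extreme}). Its
eigenvalues on the highest and lowest weight vectors of $V_\lambda$ are $q^{2(\mu,\lambda)}$
and $q^{-2(\mu,\lambda^*)}$, which differ. Under $\la$ the space $H_\lambda$ is a direct sum
of copies of $V_\lambda$. So by Lemma~\ref{null}, with $U=U_q(\cg)$, all these components of
$b$ vanish. Hence $b$ is a multiple of $1$, and $x_b$ is the same multiple of the identity.
This multiple must be zero. \eproof

\begin{theorem}\label{main}
Let $\cg$ be simple, let $q>0$, $q\ne1$, and let $W$ be any nontrivial finite-dimensional
comodule of $H=\C_q[G]$, with set $\Lambda$ of nonzero highest weights. Then $\Omega_0^*$ is
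stable under $*$ and has dimension $\sum_{\lambda\in\Lambda}(\dim V_\lambda)^2$, and the
braided-Killing form obeys
\[ \eta(x^*,x)>0,\qquad 0\ne x\in\Omega_0^*. \]
The same inequality holds for $\eta_{W\tens W^*}$ on all of $\C1\oplus\Omega_0^*$. In
particular $\eta$ is nondegenerate. With $e:\Omega_0\to\Omega^1(H)$ the Maurer-Cartan form,
$g=(e\tens_He)\eta$ is therefore a quantum Riemannian metric with $\wedge(g)=0$.
\end{theorem}
\proof The braiding gives $V_\Lambda\tens V_\Lambda^*\cong V_\Lambda^*\tens V_\Lambda$. So in
both ranges of $q$ the comodule $W\tens W^*$ contains $V_\Lambda^\flat\tens N$ with
$N=(V_\Lambda^\flat)^*$. By Proposition~\ref{faithful}, the map
$b\mapsto\rho_{W\tens W^*}(x_b)$ is injective on $\C1\oplus H_\Lambda$. This gives the
dimension of $\Omega_0^*=\tilde L_\Lambda\cap\ker\eps$. Together with Lemma~\ref{star} it
gives $*$-stability and strict positivity. By Lemma~\ref{trace} the form on $\Omega_0^*$ is
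$\eta$.

Since $\cv$ implements $S^{-2}$, cyclicity of the trace gives
\[ \Tr_M(\cv\,Su\o\,y\,u\t)=\eps(u)\Tr_M(\cv y),\qquad \eta_M(x,y)=\eta_M(S^2y,x). \]
So $\eta$ is $\Ad$-invariant and $\eta=\eta^{(2)}\tens S^2\eta^{(1)}$, whether or not $W$ is
irreducible. By \cite[Proposition~4.2]{Ma:rieq}, a nondegenerate element of
$\Omega_0\tens\Omega_0$ with these two properties defines a metric with $\wedge(g)=0$.
\eproof

For irreducible $W$ the dimension formula also shows that $\rho_W\circ\CQ$ maps $\ker\eps$
onto $\End(W)$. So both hypotheses of \cite[Theorem~4.7]{Ma:rieq} are automatically satisfied.

As a check on normalisations, take $\cg=sl_2$ and $\dim W=2$. Then
$\eps(T)=\Tr_{W\tens W^*}\cv=1+q^{-4}(q^2+1+q^{-2})$. This equals the value
$(1+q^{-2})(1+q^{-4})$ found in \cite[Proposition~4.8]{Ma:rieq}.

Below we need the usual quantum Casimirs. Let $z_\lambda=x_b$ with
$b=\sum_iF_it_{ii}\in H_\lambda$. Taking partial traces in (\ref{adQ}) shows that $z_\lambda$
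commutes with $U_q(\cg)$, and that the same is true of
$(\Tr_{V_\mu}(K_{-2\varrho}\,\cdot\,)\tens\id)\CQ$. Evaluating $z_\lambda$ on $a_\mu$ by
(\ref{extreme}) gives
\begin{equation}\label{casimir}
z_\lambda|_{V_\mu}=\chi_\lambda(q^{2(\mu+\varrho)}),\qquad \eps(z_\lambda)=d_\lambda.
\end{equation}

\subsection{Sums of calculi}

When $W$ is reducible, the trace in (\ref{killing}) includes cross terms
$V_\lambda\tens V_\mu^*$. It is also natural to omit these and to take the trace only over the
direct sum of the matrix braided-Lie algebras. This is a more demanding problem, because the
space on which one needs faithfulness is smaller.

We allow twists by the centre at the same time. Let $Z$ be the group of characters of $P$
that are trivial on the root lattice, viewed as central grouplike elements of $H^*$. A
nonempty finite subset $\Sigma$ of $(Z\times P_+)\setminus\{(1,0)\}$ defines a bicovariant
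calculus with tangent space
\[ \ct_\Sigma={\rm span}\{\zeta x_b-\eps(b)1\ |\ (\zeta,\lambda)\in\Sigma,\ b\in H_\lambda\}. \]
For generic $q$ these are all the finite-dimensional bicovariant calculi \cite{BS}, although
we do not use this. Let $\eta_\Sigma$ be the restriction to $\ct_\Sigma$ of the trace form of
\[ M_\Sigma=\bigoplus_{(\zeta,\lambda)\in\Sigma}V_\lambda\tens V_\lambda^*. \]
We call $\Sigma$ {\em reduced} if the weights of its elements are nonzero and pairwise
distinct.

\begin{theorem}\label{sums}
Let $q>0$, $q\ne1$.

(i) If $\Sigma$ is not reduced then $\eta_\Sigma$ is degenerate.

(ii) If $\Sigma$ is reduced, and either $|\Sigma|=1$ or all its weights obey
$\lambda=\lambda^*$, then $\eta_\Sigma$ is nondegenerate.

(iii) $\eta_\Sigma$ is nondegenerate for every reduced $\Sigma$ if and only if $-1\in\CW$,
that is, if and only if $\cg$ is not of type $A_n$ ($n\ge2$), $D_{2n+1}$ or $E_6$.
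\end{theorem}
\proof The weights of $M_\Sigma$ lie in the root lattice, so $Z$ acts trivially on it.

(i) If $(\zeta,0)\in\Sigma$ then $\zeta-1\in\ct_\Sigma$. If $(\zeta,\lambda)$ and
$(\zeta',\lambda)$ are distinct elements of $\Sigma$, then
$(\zeta-\zeta')K_{2w_0\lambda}\in\ct_\Sigma$ by (\ref{extreme}). In each case we have a
nonzero element that acts as zero on $M_\Sigma$.

(ii) Let $\Lambda$ be the set of weights. The definition of $\ct_\Sigma$ gives a linear
surjection $H_\Lambda\to\ct_\Sigma$, and the pull-back of $\eta_\Sigma$ along it does not
depend on the twists $\zeta$. It suffices to show that this pull-back is nondegenerate, so we
may take all $\zeta=1$. The case $|\Sigma|=1$ is then Theorem~\ref{main}.

Suppose that all the weights are self-dual. By Lemma~\ref{star} we have to show that if
$b\in\C1\oplus H_\Lambda$ and $x_b$ acts as zero on $M_\Sigma$, then $b=0$. For every
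$\mu\in\Lambda\cup\{0\}$ the comodule $M_\Sigma$ contains $V_\mu^\flat\tens V_\mu^\flat$. So
by (\ref{recip}), Proposition~\ref{prod} and Corollary~\ref{finite},
\[ \langle a|b\o\rangle\langle a'|b\t\rangle=0,\qquad a,a'\in H_\mu,\quad
\mu\in\Lambda\cup\{0\}. \]
Thus $\Delta b$ is orthogonal to each of these spaces $H_\mu\tens H_\mu$, for the tensor
product inner product on $H\tens H$. But $\Delta b$ lies in their sum. Hence $\Delta b=0$ and
$b=0$.

(iii) If $-1\in\CW$ then every weight is self-dual and (ii) applies. In the other types we
choose $\lambda\ne\lambda^*$ such that all constituents of $V_\lambda\tens V_\lambda^*$ are
self-dual. For $A_n$ take the defining representation, with constituents $\C$ and $\cg$. For
$D_{2n+1}$ take a half-spin representation, with constituents the exterior powers of the
vector representation of degrees $0,2,\dots,2n$. For $E_6$ take a 27-dimensional
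representation, with constituents of dimensions $1$, $78$ and $650$.

Let $\Sigma=\{(1,\lambda),(1,\lambda^*)\}$. Since $d_\lambda=d_{\lambda^*}$, the element
$z_\lambda-z_{\lambda^*}$ lies in $\ct_\Sigma$. It is nonzero by Proposition~\ref{faithful}.
By (\ref{casimir}) it acts on $V_\mu$ as
\[ \chi_\lambda(q^{2(\mu+\varrho)})-\chi_\lambda(q^{2(\mu^*+\varrho)}), \]
which vanishes when $\mu=\mu^*$. So it acts as zero on $M_\Sigma$, and $\eta_\Sigma$ is
degenerate. \eproof

Parts (i) and (ii) give a complete criterion when $-1\in\CW$. In the three remaining families
we do not have a description of all the reduced $\Sigma$ with nondegenerate $\eta_\Sigma$.

\subsection{Complex values of $q$}

Now let $W=V_\lambda$ with $\lambda\ne0$. Fix a positive integer $\ell$ with
$\ell(P,P)\subset\Z$ and write $q=s^\ell$, where $s\in\C^\times$. In bases of Lusztig's
integral forms and their duals, the R-matrices of $W$ and $W^*$ have entries in
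$\Z[s,s^{-1}]$ \cite{Lus}. These can be specialised at any $s$, with $W$ understood as the
Weyl module at roots of unity. When $q$ is not a root of unity, (a) and (b) continue to hold
\cite{CP}, and hence so does (\ref{casimir}).

The actions of $\cv$ and of the $f^\alpha{}_\beta$ on $W\tens W^*$ are products and
contractions of these R-matrices. Therefore the Gram determinant
\[ D_\lambda(s)=\det\big(\eta(f^\alpha{}_\beta,f^{\alpha'}{}_{\beta'})\big), \]
of size $(\dim W)^2$, lies in $\Z[s,s^{-1}]$. Wherever it does not vanish, the
$f^\alpha{}_\beta$ are a basis of $\Omega_0^*$ and $\eta$ is nondegenerate. By
Theorem~\ref{main}, $D_\lambda$ has no positive real zero other than $1$. We conclude the
following.

\begin{corol}\label{generic}
For each $\lambda\ne0$, the braided-Killing form is nondegenerate for all $s$ outside a
finite set of algebraic numbers, none of which has a Galois conjugate in
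$(0,\infty)\setminus\{1\}$. In particular, the metric exists for all $\lambda\ne0$ when $q$ is
transcendental, and for each $\lambda\ne0$ at all but finitely many roots of unity.
\end{corol}

The calculus with $\dim W=2$ might suggest that only roots of unity can be exceptional. Among
self-dual irreducible representations, this fails in every other case.

\begin{propos}\label{sharp}
If $\lambda=\lambda^*$ and $\dim V_\lambda>2$, then there is an $s$ with $|s|\ne0,1$ at which
the braided-Killing form is degenerate.
\end{propos}
\proof Let $z=z_\lambda-d_\lambda1\in\Omega_0^*$. It acts on $V_\mu$ by the scalar
\[ z(\mu)=\chi_\lambda(q^{2(\mu+\varrho)})-\chi_\lambda(q^{2\varrho}). \]
If $|q|\ne1$ these scalars are unbounded in $\mu$, so $z\ne0$. Also $d_\lambda\ne0$, as it is
a ratio of products of $q$-integers. Let $m_\mu$ be the multiplicity of $V_\mu$ in
$W\tens W^*$. Then
\[ \eta(z,y)=\sum_\mu m_\mu q^{-c(\mu)}z(\mu)\,\Tr_{V_\mu}(K_{-2\varrho}y). \]
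Since $(\Tr_{V_\mu}(K_{-2\varrho}\,\cdot\,)\tens\id)\CQ$ is central, it acts on $W$ as a
scalar. Hence $\eta(z,f^\alpha{}_\beta)=C\delta^\alpha{}_\beta$ for some number $C$, and
$\eta(z,z)=Cd_\lambda$. So $z$ lies in the radical as soon as $\eta(z,z)=0$.

It therefore suffices to find a zero off the unit circle of the real Laurent polynomial
\[ \kappa(s)=\eta(z,z)=\sum_\mu q^{-c(\mu)}\kappa_\mu(s),\qquad
\kappa_\mu=m_\mu d_\mu z(\mu)^2. \]
Here and below, $\mu$ runs over the nonzero highest weights of $W\tens W^*$. Because
$\lambda=\lambda^*$, each $\kappa_\mu$ is invariant under $s\mapsto s^{-1}$. Its top term is
$m_\mu q^{n_\mu}$, where $n_\mu=2(\varrho,\mu)+4(\lambda,\mu+\varrho)$.

We have $m_{2\lambda}=1$, and every other $\mu$ lies below $2\lambda$ in the dominance order.
So $c(\mu)$ and $n_\mu+c(\mu)$ attain their maxima only at $\mu=2\lambda$. The same holds for
\[ n_\mu-c(\mu)=4(\lambda,\lambda+\varrho)-|\mu-2\lambda|^2. \]
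It follows that $p(s)=q^{c(2\lambda)}\kappa(s)$ has top term $q^{n_{2\lambda}}$ and bottom
term $q^{-n_{2\lambda}}$.

Suppose that all zeros of $p$ lie on the unit circle. As $p$ is real, its zeros are then
stable under inversion, with multiplicities. Comparing top terms gives $p(s)=p(s^{-1})$. On
the other hand,
\[ p(s)-p(s^{-1})=\sum_{\mu\ne2\lambda}
\big(q^{c(2\lambda)-c(\mu)}-q^{c(\mu)-c(2\lambda)}\big)\kappa_\mu(s), \]
and every term of this sum is positive for large real $s$. The sum is not empty. Indeed, the
classical exterior square of $V_\lambda$ has dimension at least three, contains the trivial
representation at most once, and does not contain $V_{2\lambda}$. This is a contradiction.
\eproof

For example, take the 9-dimensional calculus on $\C_q[SL_2]$ given by the spin $1$
representation. The spin $1$ and spin $2$ constituents of $W\tens W^*$ have $c(\mu)=4$ and
$12$. With $y=q^2$, one finds that $\kappa$ is a product of a power of $y$, cyclotomic factors
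and
\[ y^{10}+y^9+2y^8+y^7+3y^6+y^5+3y^4+y^3+2y^2+1. \]
This polynomial is not palindromic, so it has a zero off the unit circle. We have not
determined which $W$ that are not self-dual have exceptional values other than roots of unity.

\end{document}
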